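\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\le_{\rm st}}
\newcommand{\K}{\mathcal K}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recognising the last record:\\ the exact limit value and sharp universal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gnedin studied the problem of stopping at the last record when the record weights follow a stick-breaking process with factor $X$, and computed the value for beta$(\theta,1)$ factors. We give a formula for the limit value for every law of $X$, and we solve the discrete-time problem that he left open. We prove that beta$(\theta,1)$ is the unique worst case among stochastically smaller factors if $\theta\ge1$, and is not the worst case if $\theta\le1/2$. Finally we drop self-similarity. For chain records in an arbitrary partially ordered probability space, the optimal probability is at least $0.4473\ldots$ for every sample size, and at least the Gilbert--Mosteller constant $0.5801\ldots$ on logarithmic average. Both constants are sharp.
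\end{abstract}

\section{Introduction}

\subsection{The problem}

Records occur at times $\tau_1<\tau_2<\cdots$ and carry marks $Z_k$ with weights $R_k=w(Z_k)$. Put $\tau_0=0$ and $R_0=1$. Given the marks, the durations $\tau_{k+1}-\tau_k$ are independent. In \emph{continuous time} they are exponential with rate $R_k$. In \emph{discrete time} they are geometric on $\{1,2,\dots\}$ with success probability $R_k$. A record of weight $0$ lasts forever. We consider two models.

\begin{itemize}
\item[(S)] \emph{Stick-breaking.} $Z_k=R_k=X_1\cdots X_k$, where the $X_i$ are independent copies of a random variable $X\in(0,1)$.
\item[(P)] \emph{Chain records in a partial order.} Let $(\mathcal Z,\nu)$ be any probability space with a product-measurable strict partial order $\prec$. Independent marks with law $\nu$ arrive at the epochs of a unit Poisson process, or at times $1,2,\dots$. The first mark is a record. A later mark is a record if it is $\prec$-smaller than the current record. The weight of $z$ is $w(z)=\nu(L_z)$, where $L_z=\{u:u\prec z\}$. We let $Z_0=\top$ be an added top element, with $L_\top=\mathcal Z$.
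\end{itemize}

An observer who knows the model wants to stop at the last record up to a given horizon. Let $v(T)$ be the optimal success probability in continuous time with horizon $T$, and $v_n$ the one in discrete time with horizon $n$.

If the space in (P) is \emph{lower-homogeneous} \cite{G}, meaning that its lower sections have positive measure and are isomorphic to the whole space, the weights follow (S). For $\mathbb R^d$ with a continuous product law, $X$ is a product of $d$ independent uniform variables.

Throughout, $\xi,\xi_0,\xi_1,\dots$ are independent standard exponential variables, independent of the marks. The variable $\Gamma_a$ is gamma with shape $a$ and scale $1$, and $\beta_\theta$ has distribution function $x^\theta$ on $[0,1]$. The usual stochastic order is $\st$. In model (S), let $s_X\in(0,1)$ be the root of $F(s)=1$, where
\[
F(y)=\E\,\frac{e^{y(1-X)}-1}{1-X}.
\]
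We write $s_\theta$ for this root when $X=\beta_\theta$. Thus $s_1=0.804352\ldots$.

\subsection{Previously known results}

For uniform $X$ this is the full-information best-choice problem of Gilbert and Mosteller \cite{GM}. The formula for its limit value $c_1=0.580164\ldots$ is due to Samuels \cite{Sam}. For model (S) in continuous time, Gnedin \cite{G} proved the following.
\begin{itemize}
\item It is optimal to stop at the first record with $(T-\tau_k)R_k\le s_X$.
\item $v(T)>e^{-s_X}>e^{-1}$ for $T>s_X$.
\item $\lim_{T\to\infty}v(T)$ exists if $\log X$ is integrable and nonlattice.
\item For $X=\beta_\theta$, with $s=s_\theta$ and $\kappa=\E e^{s(1-\beta_\theta)}-1$, the value $g_\theta=v$ satisfies
\begin{equation}\label{beta}
g_\theta(T)=e^{-s}+\kappa\int_s^T (s/y)^\theta e^{-y}\,dy\qquad(T\ge s).
\end{equation}
We put $c_\theta=g_\theta(\infty)$.
\end{itemize}
He remarked that an explicit form of the limit seemed impossible for general $X$. He left open the optimal rule in discrete time, including whether the monotone case holds. He indicated, without a rate, that the discrete problem has the same limit when $\log X$ is integrable and nonlattice.

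I know of no later improvement of these results. The lower bound $c_1$ is known in several neighbouring problems: for linear orders with ties when any tied minimum wins \cite{GKS}, for independent variables in random order \cite{Nuti}, and in $\mathbb R^d$ when any Pareto-optimal point wins \cite{CKZ}. In \cite{GKS,CKZ} the bound follows by passing to a continuous linear order. That reduction is not available here, because the last chain record is one particular minimal element of the sample and depends on the order of arrival.

\subsection{New results}

For a record $z$ with time $t$ remaining, let $a_i(t,z)$ be the probability of exactly $i$ further records.

\begin{theorem}[Optimal rule]\label{T1}
In both models, in discrete and in continuous time, the monotone case holds, and it is optimal to stop at the first record with $a_1\le a_0$. In discrete-time model {\rm(S)} this is the first record with $R_k\le b_{n-\tau_k}$, where $b_0=1$ and, for $t\ge1$, $b_t\in(0,1)$ solves
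\[
\sum_{i=1}^t\binom ti\Big(\frac{b_t}{1-b_t}\Big)^i\,\E(1-X)^{i-1}=1 .
\]
Moreover $|v_n-v(T)|\le Cn^{-1/3}$ for $n\le T\le n+1$. The constant $C$ depends only on $\E X$ in {\rm(S)} and is absolute in {\rm(P)}.
\end{theorem}

\begin{theorem}[Limit value for every factor]\label{T2}
In model {\rm(S)} let $\mu=\E|\log X|\in(0,\infty]$ and $I=\xi_0+\sum_{k\ge1}\xi_kX_1\cdots X_k$. Define
\begin{equation}\label{V}
V(X)=1-\frac1\mu\int_0^{s_X}\E\big[e^{-yX}\big]\;\E\Big[\frac1{y+I}\Big]\,dy .
\end{equation}
\begin{itemize}
\item[(a)] If $\log X$ is nonlattice or $\mu=\infty$, then $v(T)\to V(X)$ and $v_n\to V(X)$. In the remaining case $v$ has the log-periodic limit \eqref{lattice}. In all cases $(\log T)^{-1}\int_1^Tv(t)\,dt/t\to V(X)$.
\item[(b)] $V(X)\ge1-K_0/\mu$, where $K_0=\int_0^\infty\min(e^{-y},1-e^{-y})\,dy/y\approx0.968$ is the best possible constant. For chain records in $\mathbb R^d$, $V=1-(K_0+o(1))/d$ as $d\to\infty$.
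\end{itemize}
\end{theorem}

\begin{theorem}[Sharp comparison]\label{T3}
If $\theta\ge1$ and $X\st\beta_\theta$, then $V(X)\ge c_\theta$, with equality only if $X$ has the law of $\beta_\theta$. For each $\theta\in(0,1/2]$ there is an $X\st\beta_\theta$ with $V(X)<c_\theta$.
\end{theorem}

Under the same hypothesis, the uniform bound given by \cite{G} is $e^{-s_\theta}$. So Theorem \ref{T3} raises $0.447\ldots$ to $0.580\ldots$ for $\theta=1$, and $0.424\ldots$ to $0.481\ldots$ for $\theta=2$. The case $\theta=1$ covers every lower-homogeneous space, by Lemma \ref{order} below. The last theorem needs no homogeneity.

\begin{theorem}[Arbitrary partial orders]\label{T4}
In model {\rm(P)}, for every $(\mathcal Z,\nu,\prec)$:
\begin{itemize}
\item[(a)] $v_n\ge e^{-s_1}=0.4473\ldots$ for all $n\ge1$. No larger constant works for all spaces and all $n$.
\item[(b)] For every $T>0$,
\begin{equation}\label{logavg}
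\int_0^T v(t)\,\frac{dt}t\ \ge\ \int_0^T g_1(t)\,\frac{dt}t ,
\end{equation}
with equality for the uniform law on $[0,1]$. Consequently there is an absolute constant $C$ such that
\[
\sum_{n=1}^N\frac{v_n}n\ \ge\ c_1\log N-C\qquad(N\ge1).
\]
In particular $\limsup v_n\ge c_1=0.5801\ldots$, and $\lim v_n\ge c_1$ whenever the limit exists.
\end{itemize}
\end{theorem}

Inequality \eqref{logavg} holds already for the classical rule ``stop at the first record with (remaining time)$\times$(weight) $\le s_1$'', which uses nothing about the order except the weights.

The difficulty in Theorems \ref{T3} and \ref{T4}(b) is that a smaller weight need not help the observer. As a function of (remaining time)$\times$(weight), the value at a record first decreases and then increases. Lemma \ref{key} shows that monotonicity is restored by averaging over the scale.

\section{The optimal rule}

Let $X_z$ have the law of $R_{k+1}/R_k$ given $Z_k=z$. If $w(z)=0$, put $X_z=0$ and let all later weights be $0$. In model (S), $X_z=X$. The next fact was noted in \cite{G} for lower-homogeneous spaces.

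\begin{lemma}\label{order}
In model {\rm(P)}, $X_z\st\beta_1$ for every $z$. In particular $X_z<1$ a.s.\ and $\E X_z\le1/2$.
\end{lemma}

\begin{proof}
After restricting to $L_z$ and normalising $\nu$, it suffices to prove $\nu(w\le x)\ge x$ for $0<x<1$. Suppose this fails, and let $D=\{w>x\}$. Then $D$ is nonempty and
\[
\varepsilon:=\inf_{z\in D}\nu(L_z\cap D)\ge x-\nu(w\le x)>0 .
\]
Choose $z\in D$ such that $S=L_z\cap D$ has $\varepsilon\le\nu(S)<2\varepsilon$. By transitivity, $L_u\cap D\subset S$ for $u\in S$. Together with antisymmetry this gives
\[
\varepsilon\,\nu(S)\le(\nu\otimes\nu)\{(u',u)\in S^2:u'\prec u\}\le\nu(S)^2/2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Monotonicity.} Let $z$ be a record and $r=w(z)$, so $r<1$ a.s. Condition on the time of the next record. In continuous and in discrete time, respectively,
\begin{align}
a_0&=e^{-tr},& a_1&=\E\frac{e^{-trX_z}-e^{-tr}}{1-X_z},& \frac{a_1}{a_0}&=\int_0^t e^{rx}\,r\,\E e^{-rxX_z}\,dx,\label{ac}\\
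a_0&=(1-r)^t,& a_1&=\E\frac{(1-rX_z)^t-(1-r)^t}{1-X_z},& \frac{a_1}{a_0}&=\sum_{i=0}^{t-1}\frac{r\,\E(1-rX_z)^i}{(1-r)^{i+1}}.\label{ad}
\end{align}
Both ratios are nondecreasing in $t$. In (S) they are nondecreasing in $r$, because $e^{rx(1-X)}$ and $(1-rX)/(1-r)$ are. In (P) we have $r\,\E\phi(rX_z)=\int_{L_z}\phi(w(u))\,\nu(du)$ for $\phi\ge0$, and neither this integral nor $r$ increases when $z$ moves down in the order. So in every case $a_1/a_0$ is nonincreasing along the sequence of records. This is the monotone case of \cite{CRS}. Expanding $a_1/a_0$ in \eqref{ad} in powers of $r/(1-r)$ gives the equation for $b_t$.

\emph{Optimality and the value.} Let $T$ be the horizon, $N$ the number of records up to $T$, and $\pi$ the index of the record chosen by some rule, with $\pi=\infty$ if none is chosen. Failure is the disjoint union of $\{N=0\}$ and the events
\[
\{N=k,\ \pi>k\},\qquad\{N=k+1,\ \pi\le k\}\qquad(k\ge1).
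\]
Condition on the history up to $\tau_k$. The two events with index $k$ have total probability
\[
\E\big[\one(\pi>k)\,a_0(T-\tau_k,Z_k)+\one(\pi\le k)\,a_1(T-\tau_k,Z_k);\ \tau_k\le T\big].
\]
The integrand is at least $\min(a_0,a_1)$. By monotonicity, the stated rule gives equality for all $k$ at once. So it is optimal, and its failure probability is
\begin{equation}\label{loss}
\Pp(N=0)+\sum_{k\ge1}\E\big[\min(a_0,a_1)(T-\tau_k,Z_k);\ \tau_k\le T\big].
\end{equation}

\emph{Discrete versus continuous time.} Put
\[
p_z(y)=\E\frac{e^{-yX_z}-e^{-y}}{1-X_z},\qquad \ell_z(y)=\min\{e^{-y},p_z(y)\}\quad(y\ge0),
\]
and $\ell_z(y)=0$ for $y<0$. Since $p_z(0)=0$ and $p_z'(y)=\E e^{-yX_z}-p_z(y)\in[-1,1]$, the function $\ell_z$ is $1$-Lipschitz on $\mathbb R$. We also use the elementary bound
\begin{equation}\label{tail}
e^{-(y-j)_+}\le(1+j)/y\qquad(y>0,\ j\ge0).
\end{equation}

For an integer $t\ge1$ let $\delta(x)=e^{-tx}-(1-x)^t$ on $[0,1]$. Then
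\[
\delta'(x)\le tx\,e^{-(t-1)x}\le1,\qquad -\delta'(x)\le t\,\delta(x)\le\tfrac12(tx)^2e^{-(t-1)x}\le1 .
\]
Hence the values of $a_0$ in \eqref{ac} and \eqref{ad} differ by at most $r$, and so do the values of $a_1$.

Use the same marks in both problems, and realise the continuous and the discrete record times as
\[
\tau_k=\sum_{j=1}^k\frac{\xi_j}{R_{j-1}},\qquad
\sigma_k=\sum_{j=1}^k\Big(1+\Big\lfloor\frac{\xi_j}{-\log(1-R_{j-1})}\Big\rfloor\Big).
\]
If $R_k=0$, the $k$th integrand in \eqref{loss} vanishes in both problems, so assume $R_k>0$. Let $S_k=\sum_{j=1}^k(1+\xi_j)$. Since $1/r-1\le-1/\log(1-r)\le1/r$, each of $|\tau_k-\sigma_k|$, $R_k\tau_k$ and $R_k\sigma_k$ is at most $S_k$.

Let $n\le T\le n+1$. By the Lipschitz bounds, the two $k$th integrands differ by at most $(2+S_k)R_k$. By \eqref{tail}, each is at most $(1+S_k)/(nR_k)$. So they differ by at most
\[
(2+S_k)\min\{R_k,1/(nR_k)\}\le(2+S_k)(R_k/n)^{1/3}.
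\]
Now $S_k$ is independent of $R_k$, and $\E R_k\le a^k$ with $a=\E X$ in (S) and $a=1/2$ in (P). Therefore
\[
|v_n-v(T)|\le e^{-n}+n^{-1/3}\sum_{k\ge1}(2+2k)a^{k/3}.\qedhere
\]
\end{proof}

\section{The limit value}

In this section we work in model (S) and drop the subscript $z$. Thus $p(y)=e^{-y}F(y)$ and $\ell(y)=e^{-y}\min\{1,F(y)\}$ for $y\ge0$. Put
\[
J_k=\sum_{i=1}^k\xi_iR_i,\qquad J=J_\infty,\qquad I=\xi_0+J .
\]
Since $\E X^2<1$, $J_k\to J$ in $L^2$. Also $J\overset d=XI$ with $X$ and $I$ independent. The variable $I$ is the exponential functional of a compound Poisson process. Its role in entrance laws is known from \cite{BC,BY}, and for records from \cite{G2}.

\begin{proof}[Proof of Theorem \ref{T2}]
We have $R_k\tau_k=\sum_{j=1}^k\xi_jX_j\cdots X_k$. Reversing the first $k$ pairs $(\xi_j,X_j)$ shows that $(R_k,R_k\tau_k)\overset d=(R_k,J_k)$. So \eqref{loss} becomes
\begin{equation}\label{finite}
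v(T)=1-e^{-T}-\sum_{k\ge1}\E\,\ell(TR_k-J_k).
\end{equation}

\emph{Freezing $J_k$.} Let $\eta(y)=\min(y,1/y)$. From $\ell(y)\le y_+$ and \eqref{tail},
\begin{equation}\label{dom}
\ell(y-j)\le(1+j)\,\eta(y)\qquad(y>0,\ j\ge0).
\end{equation}
The number of points $-\log R_k$ in any unit interval is stochastically at most $\#\{k\ge0:-\log R_k\le1\}$, which has a finite second moment. By Minkowski's inequality, $W_T=\sum_{k\ge1}\eta(TR_k)^{1/2}$ is therefore bounded in $L^2$, uniformly in $T>0$.

Fix $K$. For $k>K$, the Lipschitz property and \eqref{dom} bound $|\ell(y-J_k)-\ell(y-J_K)|$ by both $J-J_K$ and $(1+J)\eta(y)$, hence by their geometric mean. By Cauchy--Schwarz,
\[
\sum_{k>K}\E\big|\ell(TR_k-J_k)-\ell(TR_k-J_K)\big|\le\big(\E[(J-J_K)(1+J)]\big)^{1/2}\,\|W_T\|_2 .
\]
This tends to $0$ as $K\to\infty$, uniformly in $T$. For fixed $K$, the terms of \eqref{finite} with $k\le K$ tend to $0$ as $T\to\infty$.

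\emph{Renewal step.} The sequence $(R_k/R_K)_{k>K}$ is independent of $(R_K,J_K)$. The function $x\mapsto\ell(e^x-j)$ is continuous and at most $(1+j)e^{-|x|}$, so it is directly Riemann integrable. If $\log X$ is nonlattice or $\mu=\infty$, the key renewal theorem \cite[Ch.~XI]{Fel} gives
\[
\sum_{k>K}\E\big[\ell(TR_k-J_K)\mid R_K,J_K\big]\longrightarrow\frac1\mu\int_0^\infty\frac{\ell(y)}{y+J_K}\,dy .
\]
The left side is at most a constant times $1+J_K$, so we may take expectations. Letting $K\to\infty$, we obtain
\begin{equation}\label{V2}
\lim_{T\to\infty}v(T)=1-\frac1\mu\int_0^\infty\ell(y)\,\E\frac1{y+J}\,dy .
\end{equation}
If $\log X$ is lattice with span $\gamma$, the same argument with the lattice renewal theorem gives, for each $t>0$,
\begin{equation}\label{lattice}
\lim_{n\to\infty}v(te^{n\gamma})=1-\frac\gamma\mu\sum_{i\in\mathbb Z}\E\,\ell(te^{i\gamma}-J).
\end{equation}
The average of \eqref{lattice} over $\log t\in[0,\gamma]$ is the right side of \eqref{V2}. By bounded convergence, the logarithmic average of $v$ tends to that number.

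\emph{Identification with \eqref{V}.} We have $\ell(y)=e^{-y}\int_0^{y\wedge s_X}F'(b)\,db$ and $e^{-b}F'(b)=\E e^{-bX}$. Also
\begin{equation}\label{JI}
\int_b^\infty e^{b-y}\,\E\frac1{y+J}\,dy=\E\frac1{b+I}.
\end{equation}
By Tonelli's theorem, the right side of \eqref{V2} equals $V(X)$. The statement about $v_n$ follows from Theorem \ref{T1}. This proves (a).

For (b), note that $p(y)\le1-e^{-y}$ and $J\ge0$. So the integral in \eqref{V2} is at most $K_0$. If $X\to0$ in probability, then $p(y)\to1-e^{-y}$ and $\E J=\E X/(1-\E X)\to0$, so the integral tends to $K_0$ by dominated convergence. This applies to the product of $d$ uniform variables, for which $\mu=d$.
\end{proof}

\noindent\emph{Example.} The moments $\E I^k=\prod_{j=1}^kj/(1-\E X^j)$ (see \cite{BY}) show that the entrance variable $Y$ of \cite[Proposition 3]{G} has law $(\mu x)^{-1}\Pp(I\in dx)$. Hence $\mu^{-1}\E[1/(y+I)]=\E[Y/(y+Y)]$. For chain records in the plane, $Y$ has density $\mathrm E_1(x)=\int_x^\infty e^{-t}\,dt/t$ and $s_X=0.743\ldots$ \cite{G}. So
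\[
V=1-\int_0^{s_X}\Big(\frac1y\int_0^y\frac{1-e^{-t}}t\,dt\Big)\Big(\int_0^\infty\frac{x\,\mathrm E_1(x)}{x+y}\,dx\Big)dy .
\]

\section{The comparison lemma}

Fix $\theta>0$ and write $s,g,c,\beta$ for $s_\theta,g_\theta,c_\theta,\beta_\theta$. The value at a record in the beta problem is
\[
h(y)=e^{-y}\quad(0\le y\le s),\qquad h(y)=g(y)\quad(y\ge s).
\]
By \eqref{beta}, $h$ is continuous and $h'(y)=\kappa(s/y)^\theta e^{-y}$ for $y>s$. Both $|h'(y)|$ and $|h(y)-c|$ are $O(e^{-y})$. For a random variable $X\in[0,1)$ define
\[
\K_X\phi(y)=\int_0^ye^{b-y}\,\E\phi(bX)\,db,\qquad\Delta_X=\K_Xh-g .
\]
The kernel $\K_X$ takes (remaining time)$\times$(weight) from one record to the next. The first-record decomposition \cite[Section 4]{G} says that $g=\K_\beta h$. Hence
\begin{equation}\label{Delta}
\Delta_X(y)=\int_0^ye^{b-y}\big(\E h(bX)-\E h(b\beta)\big)\,db .
\end{equation}

We first prove a numerical inequality. It has little slack at $\theta=1$.

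\begin{lemma}\label{num}
Let $\theta\ge1$ and define $\omega$ by $1/\omega=\E[1/(s+\Gamma_{\theta+1})]$. Then
\[
\frac\kappa s\;\E\frac\omega{\omega+\xi}<\frac12 .
\]
\end{lemma}

\begin{proof}
Let $(x)_j$ be the rising factorial. From $\E(1-\beta)^j=j!/(\theta+1)_j$ we get, for every $\theta>0$,
\begin{equation}\label{series}
1=\sum_{j\ge1}\frac{s^j}{j\,(\theta+1)_{j-1}},\qquad\frac\kappa s=\frac1{\theta+1}\sum_{j\ge0}\frac{s^j}{(\theta+2)_j}.
\end{equation}
The first series at $\theta=1$ gives $0.8<s_1<0.805$. It also shows that $\alpha_j=s_1^j/(j\,j!)$, $j\ge1$, is a probability distribution, with mean $\bar\alpha=e^{s_1}-1<5/3$.

Put $\lambda=(\theta+1)/2$ and $\rho=s/s_1$. Since $(\theta+1)_{j-1}\le\lambda^{j-1}j!$, Jensen's inequality gives
\[
1\ge\lambda\sum_j\alpha_j(\rho/\lambda)^j\ge\lambda(\rho/\lambda)^{\bar\alpha}.
\]
So $\rho\le\lambda^{1-1/\bar\alpha}\le\lambda^{2/5}\le(\theta+4)/5$, that is, $s\le0.161(\theta+4)$. It follows that $s/(\theta+2)\le0.805/3$, that $s/(\theta+3)\le0.805/4$, and that $s/(\theta+i)\le0.161$ for $i\ge4$. Therefore
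\begin{equation}\label{kap}
(\theta+1)\frac\kappa s\le1+\frac{0.805}3+\frac{0.805^2}{12\cdot0.839}<1.3327<\frac43 .
\end{equation}

For a nonzero polynomial $q$ and $x>0$, Cauchy--Schwarz gives
\[
\E\frac1{x+\Gamma_2}\ge\frac{(\E q(\Gamma_2))^2}{\E[(x+\Gamma_2)q(\Gamma_2)^2]}.
\]
Take $q(t)=t^2-13t+47$ and $q(t)=8-t$, and use $\E\Gamma_2^k=(k+1)!$. This yields
\begin{equation}\label{CS}
\E\frac1{x+\Gamma_2}\ge\frac{729}{839x+998},\qquad\E\frac1{x+\Gamma_2}\ge\frac{36}{38x+56}.
\end{equation}
Now $\Gamma_{\theta+1}$ is $\Gamma_2$ plus an independent nonnegative variable of mean $\theta-1$. By Jensen's inequality and the first bound in \eqref{CS},
\[
\omega\le\frac{839(s+\theta-1)+998}{729}\le2.296+1.337(\theta-1)\le2.3\,\theta .
\]
By the second bound,
\[
\E\frac\omega{\omega+\xi}=1-\E\frac1{\omega+\Gamma_2}\le1-\frac{36}{87.4\,\theta+56}\le1-\frac1{4\theta}.
\]
With \eqref{kap}, the product in the lemma is less than $(4\theta-1)/(3\theta(\theta+1))$. This is at most $1/2$, because $(3\theta-2)(\theta-1)\ge0$.
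\end{proof}

\begin{lemma}\label{key}
Let $\theta\ge1$, and let $X$ and $J$ be any nonnegative random variables with $X\st\beta_\theta$ and $J\st\Gamma_\theta$. Let $y_0\in\{0,s\}$ and $A\in(0,\infty]$. If $A=\infty$, assume $\E|\log X|<\infty$. Then
\begin{equation}\label{keyineq}
\int_{y_0}^\infty\Delta_X(y)\;\E\frac{\one(y+J\le A)}{y+J}\,dy\ \ge\ 0 .
\end{equation}
If $A=\infty$, the inequality is strict unless $X\overset d=\beta_\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to monotonicity.} This step is valid for all $\theta>0$. Let $I=J+\xi$ with $\xi$ independent of $J$, so that $I\st\Gamma_{\theta+1}$. Put
\[
M(b)=\int_{b\vee y_0}^\infty e^{b-y}\,\E\frac{\one(y+J\le A)}{y+J}\,dy,\qquad H(x)=\int_0^\infty M(b)\,(h(bx)-c)\,db .
\]
Then
\begin{equation}\label{M}
M(b)=\E\frac{\one(b+I\le A)}{b+I}\quad(b\ge s),\qquad M(b)\ge e^{b-s}M(s)\quad(b<s),
\end{equation}
and the last inequality is an equality if $y_0=s$.

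The function $M(b)$ vanishes for $b>A$. It is at most $\E[1/(b+\xi)]$, which is integrable near $0$ and at most $1/b$. Thus $\int M(b)|h(bx)-c|\,db=O(1+|\log x|)$. If $A<\infty$, this integral is bounded and $H$ is continuous on $[0,1]$. By \eqref{Delta} and Fubini's theorem, the integral in \eqref{keyineq} converges absolutely and equals
\[
\E H(X)-\E H(\beta).
\]
So it suffices to show that $H$ is nonincreasing on $(0,1]$, and strictly decreasing if $A=\infty$. We may differentiate under the integral, since $bM(b)\le1$ and $|h'(y)|=O(e^{-y})$. This gives
\begin{equation}\label{Hprime}
-x^2H'(x)=\int_0^sye^{-y}M(y/x)\,dy-\kappa\int_s^\infty y\,(s/y)^\theta e^{-y}M(y/x)\,dy .
\end{equation}

\emph{Step 2: the first integral.} Fix $x\in(0,1]$ and put $b=s/x\ge s$. By \eqref{M}, $M$ is nonincreasing on $[s,\infty)$. If $M(b)=0$, the second integral in \eqref{Hprime} vanishes and $H'(x)\le0$. So assume $M(b)>0$, which always holds if $A=\infty$.

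Let $y\le s$. If $y/x\ge s$, then $M(y/x)\ge M(b)$. Otherwise $M(y/x)\ge e^{y/x-s}M(s)$. In both cases $M(y/x)\ge e^{y-s}M(b)$. So the first integral is at least $M(b)e^{-s}s^2/2$.

\emph{Step 3: the second integral.} Let $G=\{b+I\le A\}$, $Q=b/(b+I)$ and $q=\E[Q\mid G]$. Both $Q$ and $\one_G$ are nonincreasing functions of $I$, so
\[
q\ge\E Q\ge\E\frac s{s+I}\ge\frac s\omega .
\]
Let $y=s+t$ with $t\ge0$, so that $y/x=b+bt/s$. The map $Q\mapsto Q/(1+Qt/s)$ is concave, and therefore
\[
M(y/x)\le\frac1b\,\E\Big[\frac Q{1+Qt/s};\,G\Big]\le\frac{\Pp(G)}b\cdot\frac q{1+qt/s}=\frac{M(b)}{1+qt/s}\le M(b)\frac\omega{\omega+t}.
\]
Also $y(s/y)^\theta\le s$, because $\theta\ge1$. Inserting these bounds in \eqref{Hprime} and using Lemma \ref{num},
\[
-x^2H'(x)\ge M(b)\,s^2e^{-s}\Big(\frac12-\frac\kappa s\,\E\frac\omega{\omega+\xi}\Big)>0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}

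If $\mu=\infty$, then $V(X)=1>c_\theta$. So let $\mu<\infty$, take $J$ and $I$ as in Section 3, and put $u(y)=\mu^{-1}\E[1/(y+J)]$.

\emph{Two properties of $u$.} Integration by parts gives $\E[1/(j+\xi)]=\E\log(j+\xi)-\log j$ for $j>0$. The variable $\log I$ is integrable, since $I\ge\xi_0$ and $\E I<\infty$. As $J\overset d=XI$, we get $\E[1/I]=\E\log I-\E\log J=\mu$. By \eqref{JI} with $b=0$,
\begin{equation}\label{norm}
\int_0^\infty e^{-y}u(y)\,dy=1 .
\end{equation}
Next, by \eqref{JI} and $J\overset d=XI$,
\begin{equation}\label{inv}
\int_0^\infty u\,\K_X\phi=\frac1\mu\,\E\int_0^\infty\frac{\phi(bX)}{b+I}\,db=\frac1\mu\,\E\int_0^\infty\frac{\phi(y)}{y+XI}\,dy=\int_0^\infty u\,\phi .
\end{equation}
This holds for $\phi\ge0$, and hence whenever $u\phi$ is integrable.

\emph{An exact identity.} Define $V_t(X)=\int_0^t(e^{-y}-p(y))\,u(y)\,dy$. Since $V(X)$ is the right side of \eqref{V2}, equation \eqref{norm} gives
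\[
V(X)=\int_0^\infty(e^{-y}-p(y))_+\,u(y)\,dy=V_{s_X}(X)\ge V_s(X),\qquad s=s_\theta .
\]
Apply \eqref{inv} to $\phi=h-c$, which is $O(e^{-y})$. Since $\K_X1=1-e^{-y}$, we obtain $\int u\,(\K_Xh-h)=-c$. On $[0,s]$ we have $\K_Xh-h=p-e^{-y}$, and on $(s,\infty)$ we have $\K_Xh-h=\Delta_X$. Therefore, for every $\theta>0$,
\begin{equation}\label{pert}
V_s(X)-c_\theta=\int_s^\infty\Delta_X(y)\,u(y)\,dy .
\end{equation}

\emph{The case $\theta\ge1$.} Iteration shows that the equation $J\overset d=X(\xi+J)$, with independent variables on the right, has a unique solution in law. For $X=\beta_\theta$ the solution is $\Gamma_\theta$, because $\beta_\theta\Gamma_{\theta+1}\overset d=\Gamma_\theta$. The series $J$ is increasing in each factor, so $X\st\beta_\theta$ implies $J\st\Gamma_\theta$. By Lemma \ref{key} with $A=\infty$ and $y_0=s$, the right side of \eqref{pert} is nonnegative, and is positive unless $X\overset d=\beta_\theta$.

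\emph{The case $\theta\le1/2$.} Consider the function $H$ of Step 1 above, with $J=\Gamma_\theta$, $A=\infty$ and $y_0=s$. Here $M(y)=e^{y-s}M(s)$ for $y\le s$, and $yM(y)\ge sM(s)$ for $y\ge s$. By \eqref{Hprime} and Jensen's inequality,
\[
-H'(1)\le M(s)\,s^2e^{-s}\Big(\frac12-\frac\kappa s\,(1+1/s)^{-\theta}\Big).
\]
The defining equation of $s$ gives $1<e^s-1$, so $s>\log2>2/3$. Then $(1+1/s)^{-\theta}>5/8$, and \eqref{series} gives $\kappa/s\ge\frac23(1+\frac4{15})=\frac{38}{45}$. The product exceeds $1/2$, so $H'(1)>0$. Since $H'$ is continuous, $H$ is strictly increasing on some interval $[x_0,1]$ with $0<x_0<1$.

Let $X'=\min(\beta,x_0)$, so that $\E H(X')<\E H(\beta)$. Let $X_\varepsilon$ equal $X'$ with probability $\varepsilon$ and $\beta$ otherwise. Then $X_\varepsilon\st\beta$ and $\Delta_{X_\varepsilon}=\varepsilon\Delta_{X'}$. As $\varepsilon\to0$, the corresponding functions $u_\varepsilon(y)\le\theta/y$ converge pointwise to $\theta\,\E[1/(y+\Gamma_\theta)]$. Also $\int_s^\infty|\Delta_{X'}(y)|\,dy/y<\infty$, by Step 1 with $J=0$. So \eqref{pert} and dominated convergence give
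\[
V_s(X_\varepsilon)-c_\theta=\varepsilon\theta\big(\E H(X')-\E H(\beta)\big)+o(\varepsilon).
\]
Finally, the function $F_\varepsilon$ of $X_\varepsilon$ satisfies $F_\varepsilon(s)=1+O(\varepsilon)$ and $F_\varepsilon'\ge1$. Hence $s_{X_\varepsilon}-s=O(\varepsilon)$ and
\[
V(X_\varepsilon)-V_s(X_\varepsilon)=\int_s^{s_{X_\varepsilon}}e^{-y}(1-F_\varepsilon(y))\,u_\varepsilon(y)\,dy=O(\varepsilon^2).
\]
Thus $V(X_\varepsilon)<c_\theta$ for small $\varepsilon>0$. \qed

\medskip
The range $1/2<\theta<1$ is not decided here.

\section{Proof of Theorem \ref{T4}}

In this section $\theta=1$, so $s=s_1$ and $g=g_1$.

\subsection*{Part (a)}

Use the rule that stops at the first record with $(1-r)^t\ge e^{-s}$, where $r$ is its weight and $t$ is the number of observations remaining. We prove the following claim by induction on $t\ge1$.

\begin{quote}
If the rule has not stopped, $t$ observations remain, and the current weight $r$ satisfies $(1-r)^t<e^{-s}$, then the rule wins with probability at least $e^{-s}$.
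\end{quote}
The initial state $r=1$, $t=n$ is of this kind.

Suppose first that $t\ge2$ and $(1-r)^{t-1}<e^{-s}$. After the next observation, either the rule stops and wins with probability at least $e^{-s}$, or the induction hypothesis applies.

Otherwise the rule accepts the next record, and wins with probability $a_1(t,z)$, where $z$ is the current record. If $t=1$, this is $r>1-e^{-s}>e^{-s}$. If $t\ge2$, then $y=-t\log(1-r)$ lies in $(s,2s]$. The integrand of $a_1$ in \eqref{ad} is nonincreasing in $X_z$. Lemma \ref{order} and the substitution $1-rx=(1-r)e^{\zeta/t}$ give
\[
a_1(t,z)\ge\int_0^1\frac{(1-rx)^t-(1-r)^t}{1-x}\,dx=e^{-y}\int_0^y\frac{e^\zeta-1}{t(1-e^{-\zeta/t})}\,d\zeta\ge e^{-y}\int_0^y\frac{e^\zeta-1}\zeta\,d\zeta .
\]
Write $y=\rho s$ with $1<\rho\le2$. In the notation of Lemma \ref{num}, the last integral is $\sum_j\alpha_j\rho^j\ge\rho^{\bar\alpha}$. Since $s>0.8$, we have $\bar\alpha=e^s-1>3s/2$. By concavity, $\log\rho\ge(\rho-1)\log2\ge\frac23(\rho-1)$. Hence $\rho^{\bar\alpha}\ge e^{y-s}$ and $a_1(t,z)\ge e^{-s}$. This proves the claim.

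For sharpness, take $[0,1]$ with its usual order, and let $\nu$ be the law of $\min(\beta_1,s/n)$. Every record has weight at most $s/n$, and every factor after the first is uniform. In continuous time with horizon $n$, it is therefore optimal to stop at the first record. That record has weight $s/n$ with probability $1-s/n$, and arrives at a standard exponential time. So $v(n)\to e^{-s}$ along this sequence of spaces. The constant in Theorem \ref{T1} is absolute, so $v_n\to e^{-s}$ as well.

\subsection*{Part (b)}

\emph{Step 1: telescoping.} Fix a horizon $T$ and put $B_k=(T-\tau_k)R_k$ when $\tau_k\le T$. Let $\tilde v(T)\le v(T)$ be the success probability of the rule that stops at the first record with $B_k\le s$. Let $A_0$ be the sure event. For $k\ge1$, let $A_k=\{\tau_k\le T,\ B_k>s\}$ be the event that the $k$th record occurs and is passed over. Write $\Delta_z$ for $\Delta_{X_z}$. By the Markov property,
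\[
\E[h(B_{k+1});\,A_k,\ \tau_{k+1}\le T]=\E[g(B_k)+\Delta_{Z_k}(B_k);\,A_k].
\]
The left side is the probability of winning at record $k+1$, plus $\E[g(B_{k+1});A_{k+1}]$. Since $\sum_{k\ge1}\Pp(A_k)\le T$, we may sum over $k\ge0$:
\begin{equation}\label{tele}
\tilde v(T)-g(T)=\Delta_\top(T)+\sum_{k\ge1}\E[\Delta_{Z_k}(B_k);\,A_k].
\end{equation}

\emph{Step 2: the arrival time of a given record.} Let $C_t$ be the current record at time $t$, with $C_0=\top$. For a point $z$ with $r=w(z)>0$, put $f_z(t)=\Pp(z\prec C_t)$. We claim that
\begin{equation}\label{hazard}
f_z(t+t')\le f_z(t)\,e^{-rt'}\qquad(t,t'\ge0).
\end{equation}
Suppose that $z\prec C_{t+t'}$. By transitivity, $z$ lies below the current record at all earlier times. A mark in $L_z$ arriving during $(t,t+t']$ would then be a record, and this would force $C_{t+t'}\prec z$, which is impossible. So $z\prec C_t$, and no mark in $L_z$ arrives during $(t,t+t']$. These two events are independent, which proves \eqref{hazard}.

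Let $N_z=\int_0^\infty f_z(t)\,dt$. Since $e^{-t}\le f_z(t)\le e^{-rt}$, we have $0<N_z<\infty$. Let $J_z$ have density $f_z(j/r)/(rN_z)$ on $j>0$. By \eqref{hazard}, the ratio of this density to $e^{-j}$ is nonincreasing. Hence
\[
J_z\st\Gamma_1 .
\]

\emph{Step 3: averaging over the horizon.} A mark $z$ arriving at time $t$ is a record exactly when $z\prec C_{t-}$. By the compensation formula for the Poisson process, the pairs $(\tau_k,Z_k)$, $k\ge1$, have mean measure $f_z(t)\,dt\,\nu(dz)$ on $\{w>0\}$. Marks of weight $0$ contribute nothing to the sum in \eqref{tele}. So that sum equals
\[
\int_{\{w>0\}}N_z\,\E\big[\Delta_z(w(z)T-J_z);\ w(z)T-J_z>s\big]\,\nu(dz).
\]
Integrate \eqref{tele} against $dT/T$ over $(0,T_0]$. Fubini's theorem applies, because $|\Delta_z(y)|\le\min(1,y)$ and $\sum_{k\ge1}\Pp(A_k)\le T$. The substitution $y=w(z)T-J_z$ turns $dT/T$ into $dy/(y+J_z)$, and we obtain
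\begin{align*}
\int_0^{T_0}\frac{\tilde v(T)-g(T)}T\,dT={}&\int_0^{T_0}\Delta_\top(y)\,\frac{dy}y\\
&+\int_{\{w>0\}}N_z\int_s^\infty\Delta_z(y)\,\E\frac{\one(y+J_z\le w(z)T_0)}{y+J_z}\,dy\ \nu(dz).
\end{align*}
By Lemma \ref{order}, $X_z\st\beta_1$ for all $z$, including $\top$. The first term is nonnegative by Lemma \ref{key} with $J=0$, $y_0=0$ and $A=T_0$. Each inner integral in the second term is nonnegative by Lemma \ref{key} with $J=J_z$, $y_0=s$ and $A=w(z)T_0$. This proves \eqref{logavg}. For the uniform law on $[0,1]$ we have $v=g$, so equality holds.

\emph{Step 4: discrete time.} By Theorem \ref{T1} and the convergence of $\sum n^{-4/3}$,
\[
\sum_{n=1}^N\frac{v_n}n\ge\sum_{n=1}^N\int_n^{n+1}v_n\,\frac{dt}t\ge\int_1^{N+1}v(t)\,\frac{dt}t-C'
\]
with an absolute constant $C'$. Since $v(t)\le t$ and $|g(t)-c_1|=O(e^{-t})$, inequality \eqref{logavg} shows that the right side is at least $c_1\log N-C$. \qed

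\begin{thebibliography}{99}
\bibitem{BC} J. Bertoin and M.-E. Caballero, Entrance from $0+$ for increasing semi-stable Markov processes, \emph{Bernoulli} 8 (2002), 195--205.
\bibitem{BY} J. Bertoin and M. Yor, Exponential functionals of L\'evy processes, \emph{Probab. Surveys} 2 (2005), 191--212.
\bibitem{CRS} Y. S. Chow, H. Robbins and D. Siegmund, \emph{The Theory of Optimal Stopping}, Dover, 1991.
\bibitem{CKZ} A. Cristi, Y. Kong and J. Zhang, The Pareto secretary problem, arXiv:2610.42101 (2026).
\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed., Wiley, 1971.
\bibitem{GM} J. P. Gilbert and F. Mosteller, Recognizing the maximum of a sequence, \emph{J. Amer. Statist. Assoc.} 61 (1966), 35--73.
\bibitem{G} A. Gnedin, Recognising the last record of a sequence, \emph{Stochastics} 79 (2007), 199--209; arXiv:math/0602278 (whose numbering is used here).
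\bibitem{G2} A. Gnedin, The chain records, \emph{Electron. J. Probab.} 12 (2007), 767--786.
\bibitem{GKS} A. Gnedin, P. Kozie{\l} and M. Sulkowska, Running minimum in the best-choice problem, \emph{Extremes} 26 (2023), 157--182.
\bibitem{Nuti} P. Nuti, The secretary problem with distributions, in \emph{Integer Programming and Combinatorial Optimization (IPCO 2022)}, Springer, 2022.
\bibitem{Sam} S. M. Samuels, Exact solutions for the full information best choice problem, Purdue Univ. Dept. of Statistics Mimeo Series 82-17, 1982.
\end{thebibliography}

\end{document}
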